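\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Flag-transitive Steiner quadruple systems]
{A short proof of the classification of flag-transitive Steiner
quadruple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M.~Huber's classification of the Steiner
quadruple systems with a flag-transitive automorphism group. The
flags of such a system correspond to the $3$-subsets of its point
set, so flag-transitivity is a property of the permutation group
alone. The only classification theorem we use is that of the finite
$2$-transitive groups. The designs themselves are found by a parity
argument and a quadratic equation.
\end{abstract}

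\maketitle

\section{Introduction}

L\"uneburg~\cite{Lue} studied flag-transitive Steiner quadruple
systems in 1965, for groups whose non-identity elements have at most
two fixed points. Huber~\cite{Hub01} removed this restriction, and
later built on the result to treat all Steiner
$3$-designs~\cite{Hub05}. His proof goes through the list of finite
$2$-transitive groups. It also needs Kantor's classification of the
$3$-transitive Steiner systems~\cite{Kan85}, the classification of
the $2$-homogeneous linear spaces~\cite{DDST}, Zsigmondy's theorem,
and results on minimal $p$-degrees of symplectic groups.

The proof below starts from the same list, and so still depends on
the classification of finite simple groups, but it needs none of
these further results. Nor does it quote the classification of
$3$-homogeneous groups (cf.~\cite{Kan72}). It rests on one remark:
deleting the point of a flag from its block is a bijection from flags
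to $3$-subsets. Hence \emph{flag-transitive} means the same as
\emph{$3$-homogeneous}, and most groups can be discarded without
looking at a design. In the affine case a parity argument then shows
that the blocks are planes. On the projective line, an element of
order $3$ forces the block through $\infty,0,1$ to be completed by a
root of $x^2-x+1$. This gives both remaining families at once.

We claim no priority for the remark itself. That $3$-homogeneity
implies flag-transitivity is used in~\cite[Section~3]{Hub09}, where
fixed points of elements of order $3$ in $PSL(2,q)$ also appear.
Testing a group by means of the stabilizer of three points is a
standard device, found in~\cite{Kan85,Hub01}. The few facts we need
about orbits of $2$-transitive groups on $3$-subsets are well known
(see~\cite{Zha} for extensive tables), and we include the short
arguments.

\smallskip

A \emph{Steiner quadruple system} $SQS(v)$ is a pair $\D=(X,\B)$
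consisting of a set $X$ of $v$ \emph{points} and a set $\B$ of
$4$-subsets of $X$, the \emph{blocks}, such that each $3$-subset of
$X$ lies in exactly one block. It is \emph{non-trivial} if $v>4$. A
\emph{flag} is a pair $(x,B)$ with $x\in B\in\B$, and
$G\leq\Aut(\D)$ is \emph{flag-transitive} if it has a single orbit on
flags. The \emph{derived design} at $x$ has point set
$X\setminus\{x\}$ and blocks $B\setminus\{x\}$, where $x\in B\in\B$.

We shall prove

\begin{thm}[Huber~\cite{Hub01}]\label{main}
Let $\D=(X,\B)$ be a non-trivial $SQS(v)$ and $G\leq\Aut(\D)$. Then
$G$ is flag-transitive if and only if the pair $(\D,G)$ is isomorphic
to one of the following.
\begin{enumerate}
\item[(1)] $\D$ consists of the points and planes of $AG(d,2)$, and
$G$ is the extension of the translation group by $G_0\leq GL(d,2)$,
where
\begin{enumerate}
\item[(i)] $d\geq3$ and $G=AGL(d,2)$, or
\item[(ii)] $d=3$ and $G=AGL(1,8)$ or $A\Gamma L(1,8)$, or
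\item[(iii)] $d=4$ and $G_0\cong A_7$, or
\item[(iv)] $d=5$ and $G=A\Gamma L(1,32)$.
\end{enumerate}
\smallskip
\item[(2)] $X=GF(3^d)\cup\{\infty\}$ with $d\geq2$, and $\B$ is the
orbit of $GF(3)\cup\{\infty\}$ under $PGL(2,3^d)$ (for odd $d$, also
under $PSL(2,3^d)$). Here $PSL(2,3^d)\leq G\leq P\Gamma L(2,3^d)$,
with $G\not\leq P\Sigma L(2,3^d)$ if $d$ is even. The derived designs
are isomorphic to the design of points and lines of $AG(d,3)$.
\smallskip
\item[(3)] $X=GF(q)\cup\{\infty\}$ with $q\equiv7\pmod{12}$, and $\B$
is the orbit of $\{\infty,0,1,\eps\}$ under $PSL(2,q)$, where
$\eps\in GF(q)$ is a primitive sixth root of unity. Here
$PSL(2,q)\leq G\leq P\Sigma L(2,q)$. The derived designs are
isomorphic to the Netto triple system.
\end{enumerate}
\end{thm}

The \emph{Netto triple system} has point set $GF(q)$, and its blocks
are the images of $\{0,1,\eps\}$ under the maps $x\mapsto ax+b$ with
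$a$ a non-zero square (cf.~\cite[Section~3]{DDST}).

The condition for even $d$ in (2) is not printed in the statement
in~\cite{Hub01}, although it is implicit in the proof there (see
also~\cite[Example~3]{Hub09}). It cannot be omitted: $PSL(2,9)$ has
two orbits on the flags of the $SQS(10)$, by Lemmas~\ref{flags}
and~\ref{hom} below.

\section{Preliminaries}

Groups act on the right. We write $G_Y$ for the setwise stabilizer of
$Y\subseteq X$, and $G_{xy}$ for the stabilizer of the two points $x$
and $y$. A \emph{triple} is a $3$-subset of $X$, and $G$ is
\emph{$3$-homogeneous} if it is transitive on triples.

Let $\D=(X,\B)$ be a non-trivial $SQS(v)$ and $G\leq\Aut(\D)$. The
blocks through two points partition the other points into pairs. So
two points lie in $\lambda=(v-2)/2$ blocks, and one point lies in
$r=(v-1)(v-2)/6$ blocks. As these are integers, $v\equiv2$ or
$4\pmod 6$. In particular $v\geq8$.

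\begin{lem}\label{flags}
\emph{(a)} $G$ is flag-transitive if and only if it is
$3$-homogeneous.

\emph{(b)} For each triple $S$, the group $G_S$ fixes the fourth
point of the block containing $S$.
\end{lem}

\begin{proof}
By the definition of an $SQS(v)$, the map
$(x,B)\mapsto B\setminus\{x\}$ is a bijection from flags to triples.
It commutes with the action of $G$, and both assertions follow.
\end{proof}

The next lemma is usually deduced from a theorem of
Block~\cite{Blo}, as in~\cite{Hub01}. A direct count suffices.

\begin{lem}\label{two}
If $G$ is flag-transitive, then it is $2$-transitive on $X$.
\end{lem}

\begin{proof}
Clearly $G$ is transitive on $X$. Let $O$ be an orbit of $G_x$ on
$X\setminus\{x\}$. All blocks through $x$ meet $O$ in the same number
$m$ of points. Counting $O$ along the blocks through $x$ and a point
$y\in O$ gives $|O|-1=(m-1)\lambda$. If there were a point
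$y\notin O\cup\{x\}$, the same count would give $|O|=m\lambda$. Then
$\lambda=1$ and $v=4$, a contradiction.
\end{proof}

We now state the classification of finite $2$-transitive groups for
the degrees that concern us. See~\cite[Sections~7.3 and~7.4]{Cam}
or~\cite[Section~7.7]{DM}, and for the affine groups Hering's theorem
in~\cite[Appendix~1]{Lie}. If $G$ is $2$-transitive on $X$, of degree
$v\geq8$ with $v\equiv2$ or $4\pmod6$, then it is of one of two
types.

\smallskip

{\bf (A) Affine type:} $X=GF(2)^d$ with $d\geq3$, and $G$ is the
extension of the translation group by $G_0\leq GL(d,2)$, where one of
the following holds:
\begin{enumerate}
\item[(1)] $G_0\leq\Gamma L(1,2^d)$;
\item[(2)] $G_0\leq\Gamma L(d/a,2^a)$ for a divisor $a$ of $d$ with
$1<a<d$;
\item[(3)] $G_0\leq Sp(d,2)$, with $d\geq4$ even;
\item[(4)] $G_0=GL(d,2)$, or $d=4$ and $G_0\cong A_7$.
\end{enumerate}
(Here (2) collects the families of type $SL$, $Sp$ and $G_2$ over
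fields larger than $GF(2)$, and (3) collects $Sp(d,2)$, $G_2(2)$,
$G_2(2)'$ and $A_6$.)

\smallskip

{\bf (B) Semisimple type:} $N\leq G\leq\Aut(N)$ for a non-abelian
simple group $N$, and one of the following holds:
\begin{enumerate}
\item[(1)] $N=A_v$; or $N=M_{22}$ and $v=22$;
\item[(2)] $v=q^3+1$ with $q=p^e\geq3$, $p$ prime, and $N=PSU(3,q)$
or ${}^2G_2(q)'$; or $N=HS$ and $v=176$;
\item[(3)] $G=Sp(2m,2)$ with $m\geq3$, and $X$ is the set of
quadratic forms of one type ($+$ or $-$) which polarize to the
symplectic form;
\item[(4)] $N=PSL(n,q)$ with $n\geq3$, $G\leq P\Gamma L(n,q)$, and
$X$ is the point set of $PG(n-1,q)$;
\item[(5)] $N=PSL(2,q)$ with $q$ odd, $G\leq P\Gamma L(2,q)$, and
$X=GF(q)\cup\{\infty\}$.
\end{enumerate}
(The congruence for $v$ has removed the Suzuki groups, whose degree
is odd, and the exceptional actions of degree $11$, $12$, $15$, $23$,
$24$ and $276$.)

\section{Proof of the theorem}

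By Lemma~\ref{two}, a flag-transitive group is of type (A) or (B).
For each type we determine the possible pairs $(\D,G)$ and verify
that they are flag-transitive.

\subsection{Affine case}
Let $G$ be of type (A).

\begin{lem}\label{planes}
If $G$ is flag-transitive on $\D$, then the blocks of $\D$ are the
planes of $AG(d,2)$.
\end{lem}

\begin{proof}
Let $0\neq u\in X$. Translation by $u$ is an involution which
permutes the $2^{d-1}-1$ blocks through $0$ and $u$. This number is
odd, so one of these blocks is fixed, and it is then a plane
$\{0,u,w,w+u\}$. As $G$ is transitive on blocks, every block is a
plane. Since each triple lies in exactly one plane, every plane is a
block.
\end{proof}

The planes do form an $SQS(2^d)$, and $G$ is flag-transitive on it
precisely when $G_0$ is transitive on the $r=(2^d-1)(2^{d-1}-1)/3$
subspaces of dimension $2$. It remains to decide when this happens.

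\smallskip

\emph{Cases} (2) \emph{and} (3). Here $G_0$ is not transitive. In
(2), some $2$-subspaces lie in a $1$-dimensional $GF(2^a)$-subspace
and others do not. In (3), some are totally isotropic and others are
not.

\smallskip

\emph{Cases} (1) \emph{and} (4). In (1), transitivity requires that
$r$ divide $|G_0|$, which divides $d(2^d-1)$. Thus $2^{d-1}-1$
divides $3d$, so $d=3$ or $5$, and $r=7$ or $155$. Hence $G_0$ is
$GL(1,8)$, $\Gamma L(1,8)$ or $\Gamma L(1,32)$. Together with (4),
these are the groups in part (1) of Theorem~\ref{main}.

Conversely, $GL(d,2)$ is transitive on the $2$-subspaces. For
$d=3,4,5$ we have $r=7,35,155$, and the stabilizer of a $2$-subspace
in $GL(d,2)$ has order $2^3\cdot3$, $2^6\cdot3^2$,
$2^{10}\cdot3^2\cdot7$, respectively, which is prime to $r$. So for
these $d$, every subgroup of order divisible by $r$ is transitive.
This covers $GL(1,8)$, $\Gamma L(1,8)$, $A_7$ and $\Gamma L(1,32)$.

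\subsection{Semisimple case}
Let $G$ be of type (B) and flag-transitive on $\D$. We first exclude
cases (1)--(4) by Lemma~\ref{flags}.

\smallskip

\emph{Case} (1). The stabilizer in $N$ of three points fixes no
fourth point, contrary to Lemma~\ref{flags}(b). This is clear for
$A_v$. In $M_{22}$ it is the stabilizer of two points of $PG(2,4)$ in
$PSL(3,4)$, and its other orbits have lengths $3$ and $16$.

\smallskip

\emph{Case} (2). By $3$-homogeneity, $\binom v3$ divides
$|G|=v(v-1)|G_{xy}|$, so $v-2$ divides $6|G_{xy}|$. For $HS$ this
fails, because $v-2=6\cdot29$ and $29\nmid|\Aut(HS)|$. For the
unitary and Ree groups, $|\Aut(N)|/v(v-1)$ equals $2e(q^2-1)$ and
$e(q-1)$, respectively. In both cases $q^3-1$ divides $12e(q^2-1)$.
As $q^2+q+1$ is prime to $4(q+1)$, it divides $3e$. But $3e<q^2$.

\smallskip

\emph{Case} (3). We use the invariant two-graph (cf.~\cite{Tay}). Let
$\beta$ be the symplectic form and fix $Q\in X$. The forms polarizing
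to $\beta$ are
\[
Q_a(u)=Q(u)+\beta(a,u)=Q(u+a)+Q(a),\qquad a\in GF(2)^{2m}.
\]
Counting zeros shows that $Q_a\in X$ if and only if $Q(a)=0$. So if
$a,b$ are distinct non-zero singular vectors, then $\{Q,Q_a,Q_b\}$ is
a triple, and its sum $Q_{a+b}$ lies in $X$ if and only if
$\beta(a,b)=0$. Both values of $\beta(a,b)$ occur, since $Q$ has Witt
index at least $2$. Thus $G$ is not $3$-homogeneous.

\smallskip

\emph{Case} (4). Some triples are collinear and others are not, so
$G$ is not $3$-homogeneous.

\smallskip

\emph{Case} (5). Let $q=p^d$ with $p$ an odd prime, and
$\Phi=\Aut(GF(q))$. Recall that $PGL(2,q)$ is sharply $3$-transitive,
that $N$ is its subgroup of index $2$ consisting of the maps with
square determinant, and that $P\Sigma L(2,q)=N\Phi$. Put
\[
S=\{\infty,0,1\},\qquad \rho\colon x\mapsto\frac1{1-x},\qquad
\sigma\colon x\mapsto1-x.
\]
The stabilizer of $S$ is $\langle\rho,\sigma\rangle\cong S_3$ in
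$PGL(2,q)$, and $\langle\rho,\sigma\rangle\times\Phi$ in
$P\Gamma L(2,q)$. The determinants of $\rho$ and $\sigma$ are $1$ and
$-1$. Hence $\rho\in N$, while $\sigma\in N$ if and only if
$q\equiv1\pmod4$. The following two lemmas do not assume that a
design is given.

\begin{lem}\label{hom}
A group $K$ with $N\leq K\leq P\Gamma L(2,q)$ is $3$-homogeneous if
and only if $q\equiv3\pmod4$ or $K\not\leq P\Sigma L(2,q)$.
\end{lem}

\begin{proof}
The normal subgroup $N$ has two orbits on ordered triples. Each is
preserved by $P\Sigma L(2,q)$, since $\Phi$ fixes $(\infty,0,1)$, and
they are interchanged by the other coset of $P\Sigma L(2,q)$ in
$P\Gamma L(2,q)$. So $K$ is $3$-transitive if
$K\not\leq P\Sigma L(2,q)$. Otherwise $K$ has the same two orbits as
$N$. It is then $3$-homogeneous exactly when both orbits contain an
ordering of $S$, that is, when $\sigma\notin N$.
\end{proof}

\begin{lem}\label{exist}
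Suppose that either
\begin{enumerate}
\item[(a)] $p=3$ and $H=P\Gamma L(2,q)$, or
\item[(b)] $q\equiv7\pmod{12}$ and $H=P\Sigma L(2,q)$.
\end{enumerate}
Let $\eps$ be a root of $x^2-x+1$, and $B=S\cup\{\eps\}$. Then
$(X,B^H)$ is an $SQS(q+1)$.
\end{lem}

\begin{proof}
In (a) we have $\eps=-1$. In (b), $d$ is odd, so $p\equiv7\pmod{12}$,
and $\eps$ is a primitive sixth root of unity in $GF(p)$. In both
cases $\rho$ and $\Phi$ fix $\eps$. In (a) so does $\sigma$, and in
(b) we have $\sigma\notin H$. Therefore $H_S\leq H_B$.

Since $\eps^3=-1$, the map $\tau\colon x\mapsto\eps/x$ has
determinant $-\eps=\eps^4$ and lies in $N$. It interchanges $\infty$
with $0$ and $1$ with $\eps$. Hence
$\langle\rho,\tau\rangle\leq H_B$ is transitive on $B$, and so on the
four triples in $B$.

By Lemma~\ref{hom}, $H$ is $3$-homogeneous, so it suffices to show
that $B$ is the only member of $B^H$ containing $S$. If
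$S\subseteq B^h$ with $h\in H$, then $S^{h^{-1}}=S^k$ for some
$k\in H_B$. Thus $kh\in H_S\leq H_B$, and $B^h=B$.
\end{proof}

We return to the flag-transitive pair $(\D,G)$. Let
$B=S\cup\{\eps\}$ be the block containing $S$. By
Lemma~\ref{flags}(b), $\rho$ fixes $\eps$, that is,
\[
\eps^2-\eps+1=0.
\]
If $p=3$, then $B=GF(3)\cup\{\infty\}$, and $d\geq2$ as $v>4$. If
$p>3$, then $\eps$ is a primitive sixth root of unity, so
$q\equiv1\pmod 6$. Moreover $\sigma$ maps $\eps$ to the other root
$1-\eps\neq\eps$, so $\sigma\notin G$ by Lemma~\ref{flags}(b). Hence
$q\equiv3\pmod4$, which gives $q\equiv7\pmod{12}$ and $d$ odd. Now
$P\Gamma L(2,q)/N\cong C_2\times C_d$ has the unique involution
$\sigma N$, and this is not in $G/N$. So $G/N$ has odd order, and
$G\leq P\Sigma L(2,q)$.

In either case $G\leq H$, with $H$ as in Lemma~\ref{exist}. Then
$\B=B^G\subseteq B^H$, and equality holds because both are block sets
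of quadruple systems on $X$.

Conversely, let $(X,B^H)$ be as in Lemma~\ref{exist}, with $q>3$. By
Lemmas~\ref{flags} and~\ref{hom}, a group $G$ with $N\leq G\leq H$ is
flag-transitive on it if and only if $q\equiv3\pmod4$ or
$G\not\leq P\Sigma L(2,q)$. These are exactly the groups in parts (2)
and (3) of Theorem~\ref{main}.

In particular, $PGL(2,q)$ is flag-transitive in (a), and $N$ is
flag-transitive whenever $q\equiv3\pmod4$. So $B^H$ is the orbit of
$B$ under these groups, as stated in the theorem, and the blocks
through $\infty$ are the images of $B$ under their stabilizers of
$\infty$. Thus the blocks of the derived design at $\infty$ are the
images of $\{0,1,\eps\}$ under the maps $x\mapsto ax+b$, where
$a\neq0$ is arbitrary in (a) and a square in (b). They are the lines
of $AG(d,3)$ in (a), and the blocks of the Netto triple system in
(b). All derived designs are isomorphic, by transitivity on points.
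This completes the proof of Theorem~\ref{main}. \qed

\end{document}
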